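\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Exact and optimal distribution-free Bayes factors for equality and order constraints on rank correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Expectations about the relative strength of associations are usually tested with Bayes factors that assume normal or latent normal data. Rank correlations need no such assumption, but they come without a likelihood. In this paper a Bayes factor is constructed for linear equality and order constraints on Kendall's taus in which the unknown distribution of the data cancels exactly. Three properties are proved. First, it controls the probability of misleading evidence for every distribution and sample size, with ties, and when data collection may stop after any stage. Second, it is optimal against every alternative: its expected logarithm is within $O(\sqrt n\log n)$ of the largest value that any valid measure of evidence can have, uniformly over all distributions. Third, near the null hypothesis it is asymptotically equal to the Bayes factor of an oracle who knows the least favourable parametric submodel. A lower bound that is computed by matrix scaling has the same three properties. All equality and order hypotheses can be explored at once without a correction for their number.
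\end{abstract}

\section{Introduction}
Theories in the social sciences often predict that some associations are equal and that others are ordered. Mulder and Gelissen (2018) developed Bayes factors for such predictions under a multivariate probit model for continuous and ordinal outcomes. They left two problems open. The conclusions may be inaccurate when the normality assumptions fail, and it was unknown how to handle multiplicity when all possible hypotheses are explored. Prior probabilities for constrained hypotheses have since been studied by Mulder (2026), again within parametric models.

Kendall's tau is the natural measure of association when no model is trusted. It is defined for every distribution and for every ordered measurement scale. Moreover, for continuous outcomes with a Gaussian copula we have $\tau=(2/\pi)\arcsin\rho$, so that equalities and orderings of correlations are the same hypotheses as equalities and orderings of taus. The question is whether these hypotheses can be given a Bayes factor that needs no distributional assumptions, and how much evidence is lost by doing without them.

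Existing Bayesian methods for rank correlations supply the missing likelihood in one of two ways. The first is to use the asymptotic normal distribution of the sample tau (van Doorn et al., 2018; Zhang et al., 2022). The second is to retain latent normality (Hoff, 2007; van Doorn et al., 2019). Neither gives a finite-sample guarantee for arbitrary data. Permutation tests are exact for independence, but not for $\tau=0$, and not for a hypothesis such as $\tau_{21}=\tau_{31}$.

A guarantee of the required kind is that the evidence against a hypothesis has expectation at most one whenever the hypothesis is true. Such a statistic is called an \emph{e-value} (Gr\"unwald et al., 2024). For the mean of a bounded variable, explicit e-values are available (Waudby-Smith \& Ramdas, 2024), and the best rate of evidence has a simple dual form (Honda \& Takemura, 2010). Kendall's tau, however, is the mean of a U-statistic. Recent sequential methods for U-statistics are valid only asymptotically (Cai et al., 2026). An exact e-value is obtained by treating disjoint pairs of observations as single observations, as in the pairwise betting of Saha and Ramdas (2023), but near independence this has efficiency $2/9$. Finally, there is now a general theory of the best asymptotic rate of evidence, which includes existence theorems for procedures that attain it (Ram \& Ramdas, 2026a, 2026b; Ramdas, 2026; Degenne \& Serr\'e, 2026). That theory concerns the first-order rate at a fixed alternative. Our aim is an explicit statistic, with a finite-sample bound that is uniform over all alternatives, and with full efficiency at the $n^{-1/2}$ scale on which most applications take place.

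Two obstacles must be overcome. The first is that tau is quadratic in the distribution, so that the hypotheses are not convex sets of distributions and the duality for means does not apply. We show that exact duality nevertheless holds for every linear hypothesis on Kendall's taus. The second is that recovering the information lost by pairing requires an average over all pairings, which is a sum with superexponentially many terms. The van der Waerden inequality for permanents gives a computable lower bound, and we show that this bound loses nothing at either scale.

Several ingredients have a history. Averaging over pairings goes back to Hoeffding (1963), and averaging e-values over sample splits was used by Wasserman et al.\ (2020). Likelihoods with a hidden matching were studied by Harchaoui et al.\ (2020) and Han and Niles-Weed (2024). The combination of matrix scaling with the van der Waerden inequality is due to Linial et al.\ (2000).

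Section 2 gives motivating examples and Section 3 specifies the model. The Bayes factor is constructed in Section 4 and its computation is discussed in Section 5. Section 6 contains the two optimality theorems. We return to the examples in Section 7 and end with a discussion. The longer proofs are in the appendices.

\section{Examples}
\subsection{Example 1: A single association}
The simplest hypothesis is $\tau_{21}=0$. It states that concordant and discordant pairs of respondents are equally likely, and it allows the two variables to be dependent.

\subsection{Example 2: Ordered associations}
Mulder and Gelissen (2018) compared the associations between satisfaction with life, leisure and relationships. In terms of rank correlations, two hypotheses of interest are
\[
H_1:\tau_{21}=\tau_{31}=\tau_{32}\qquad\text{and}\qquad H_2:\tau_{21}\ge\tau_{31}\ge\tau_{32}.
\]
The three estimates are dependent, and their joint distribution is unknown under both hypotheses.

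\subsection{Example 3: Exploratory testing}
A researcher without specific expectations may wish to consider every \emph{weak order} of the associations, that is, every ranking in which ties are allowed.

\section{Model specification}
\subsection{The nonparametric model}
Let $X_1,X_2,\ldots$ be independent observations from an arbitrary distribution $F$ on $\R^P$. For two observations $x$ and $y$, let $s(x,y)\in\{-1,0,1\}^P$ be the vector of signs of $x-y$. For a sign vector $s$, let $h(s)$ be the vector of products $s_ps_{p'}$ with $p>p'$. The vector of Kendall's taus is
\[
\tau(F)=\E_F\,h(s(X_1,X_2)).
\]
With ties, this is the version known as $\tau_a$.

Let $\cT$ be the convex hull of $\{h(s):s\in\{-1,1\}^P\}$; see McNeil et al.\ (2022). If $s$ contains zeros, then $h(s)$ is the mean of the values obtained by replacing the zeros with independent fair signs. Hence $h(s)\in\cT$ in all cases. The origin is an interior point of $\cT$, because a nonzero linear function of $h(s)$ is nonconstant and has mean zero under uniformly random signs.

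\subsection{Hypotheses on rank correlations}
We consider hypotheses of the form
\begin{equation}\label{eq:H}
H:\ R^E\tau=r^E,\quad R^I\tau\ge r^I,
\end{equation}
with $q^E$ equalities and $q^I$ inequalities, where $q=q^E+q^I\ge1$. We also write $H$ for the set of all distributions on $\R^P$ that satisfy \eqref{eq:H}. Throughout, it is assumed that $R^E$ has full row rank, and that some interior point $\tau^\circ$ of $\cT$ satisfies the equalities and satisfies the inequalities strictly. This holds for every weak order, written as constraints between consecutive taus.

Stack the constraints into $R$ and $r$, and define
\[
k(s)=r-Rh(s),\qquad k(x,y)=k(s(x,y)),
\]
\[
\cK=\{0\}^{q^E}\times(-\infty,0]^{q^I},\qquad \cK^\circ=\R^{q^E}\times[0,\infty)^{q^I}.
\]
The kernel $k$ is symmetric, and $F\in H$ if and only if $\E_Fk(X_1,X_2)\in\cK$. The assumption implies
\begin{equation}\label{eq:slater}
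\min_{s\in\{-1,1\}^P}\lambda'k(s)<0\qquad\text{for all nonzero }\lambda\in\cK^\circ.
\end{equation}
Indeed, the left side is the minimum over $\cT$ of the function $\tau\mapsto\lambda'(r-R\tau)$, which is nonpositive at $\tau^\circ$. If the function is nonconstant, it takes negative values near $\tau^\circ$. If it is constant, the rank condition forces one of the last $q^I$ elements of $\lambda$ to be positive, and the value at $\tau^\circ$ is negative.

\section{Methodology}
\subsection{Prior specification}
Departures from $H$ are described by reweighting a pair of observations with the factor
\[
a_\lambda(x,y)=1+\lambda'k(x,y).
\]
The parameter $\lambda$ ranges over
\[
\Lambda=\{\lambda\in\cK^\circ:\ 1+\lambda'k(s)\ge0\text{ for all }s\in\{-1,1\}^P\}.
\]
By \eqref{eq:slater}, $\Lambda$ is a bounded polytope. It contains all points of $\cK^\circ$ near the origin. We use the uniform prior $\pi$ on $\Lambda$. Let $M\ge1$ be the maximum of $1+\lambda'k(s)$ over $\lambda\in\Lambda$ and $s\in\{-1,1\}^P$. Then $0\le a_\lambda\le M$, also for pairs with ties. No prior for $F$ will be needed.

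\subsection{An expression of the Bayes factor}
The data are collected in $J$ consecutive stages of prespecified even sizes $2N_1,\ldots,2N_J$, with total size $n$. An ordinary fixed sample corresponds to $J=1$. For a sequential study one can take $N_j=j$.

Let $\mathcal M$ be the set of all ways to divide the observations into pairs such that both members of each pair belong to the same stage. Define
\begin{equation}\label{eq:B}
L_n(\lambda)=\frac1{|\mathcal M|}\sum_{m\in\mathcal M}\ \prod_{\{i,j\}\in m}a_\lambda(X_i,X_j),
\qquad B_n=\int_\Lambda L_n(\lambda)\,\pi(d\lambda).
\end{equation}
Large values of $B_n$ are evidence against $H$. The statistic depends on the data only through the ranks.

Suppose that all constraints hold with equality at $F$. Then $a_\lambda(x,y)F(dx)F(dy)$ is a probability distribution. This gives an exchangeable alternative to $H$: choose an unobserved pairing uniformly from $\mathcal M$, and draw the pairs independently from this distribution.

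\begin{theorem}\label{thm:valid}
\begin{enumerate}
\item[(i)] If $H$ consists of equality constraints, then $B_n$ is the Bayes factor of this alternative against $H$, for every prior of $F$ on $H$ that is shared by both hypotheses and is independent of $\lambda$.
\item[(ii)] For every hypothesis \eqref{eq:H} and every $F\in H$, we have $\E_FB_n\le1$. If stages are added indefinitely, then for $0<\alpha<1$,
\[
{\Pr}_F(B_n\ge1/\alpha\text{ at the end of some stage})\le\alpha.
\]
\end{enumerate}
\end{theorem}
\textbf{Proof.} Given $F$ and $\lambda$, the alternative has density $L_n(\lambda)$ with respect to $F^n$. This density does not depend on $F$, which proves (i). For (ii), note that $L_n(\lambda)$ is a product of independent factors, one for each stage. The $j$-th factor has expectation $(1+\lambda'\E_Fk)^{N_j}\le1$. Hence $B_n$ is a nonnegative supermartingale over the stages that starts at one, and Ville's maximal inequality applies. $\square$

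\medskip
The hidden pairing serves only to construct the statistic. All guarantees in this paper are for independent and identically distributed observations.

\section{Numerical computation}
For a nonnegative $N\times N$ matrix $A$, define its normalized capacity by
\begin{equation}\label{eq:cap}
\log\capa(A)=\inf_{u,v\in\R^N}\Big\{\frac1N\sum_{i,j}A_{ij}e^{u_i+v_j}-N-\sum_iu_i-\sum_jv_j\Big\}.
\end{equation}
For a positive matrix the infimum is found by alternately rescaling rows and columns (Sinkhorn, 1964).

Split each stage into its first half $Y_1,\ldots,Y_N$ and its second half $Y^*_1,\ldots,Y^*_N$, and form the matrix $A_{ij}=a_\lambda(Y_i,Y^*_j)$. Let $\hat L_n(\lambda)$ be the product of $\capa(A)$ over the stages, and let
\[
\hat B_n=\int_\Lambda\hat L_n(\lambda)\,\pi(d\lambda).
\]

\begin{lemma}\label{lem:cap}
\begin{enumerate}
\item[(i)] The average of $\hat L_n(\lambda)$ over all permutations of the observations within stages is at most $L_n(\lambda)$. Theorem~\ref{thm:valid}(ii) also holds for $\hat B_n$.
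\item[(ii)] If $A$ and $W$ are positive matrices and every row and column of $W$ has average one, then
\[
\log\capa(A)\ge\frac1N\sum_{i,j}W_{ij}\log(A_{ij}/W_{ij}).
\]
\item[(iii)] For every $\lambda\in\Lambda$, we have $B_n\ge\frac12n^{-q}L_n(\lambda)$ and $\hat B_n\ge\frac12n^{-q}\hat L_n(\lambda)$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} See Appendix A.

\medskip
Minimizing first over a common shift of $u$ turns the expression in braces in \eqref{eq:cap} into
\[
N\log\Big(N^{-2}\sum_{i,j}A_{ij}e^{u_i+v_j}\Big)-\sum_iu_i-\sum_jv_j.
\]
This is concave in $\lambda$, and so is its infimum over $u$ and $v$. Thus $\hat B_n$ is a $q$-dimensional integral of a log-concave function, which can be evaluated to a given accuracy in polynomial time (Linial et al., 2000). Numerical error need not affect validity. Part (ii) of the lemma provides certified lower bounds, and Theorem~\ref{thm:valid} remains true if $\pi$ is replaced by a fixed discrete prior on $\Lambda$.

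\section{Performance of the Bayes factor test}
\subsection{Evidence against a false hypothesis}
For a distribution $Q$ on $\R^P$, let
\[
D(Q)=\inf_{F\in H}\KL(Q\,\|\,F)
\]
be its Kullback--Leibler divergence from $H$. Since $\tau$ is continuous in total variation, Pinsker's inequality shows that $D(Q)>0$ whenever $Q\notin H$.

\begin{theorem}\label{thm:rate}
For every hypothesis \eqref{eq:H}, every distribution $Q$ and every choice of stages,
\begin{equation}\label{eq:rate}
\E_Q\log B_n\ \ge\ \E_Q\log\hat B_n\ \ge\ nD(Q)-3\sqrt{MJn}\,\log(Mn)-q\log n-\log4.
\end{equation}
If $n\to\infty$ with $J=o(n/\log^2n)$, then $n^{-1}\log B_n$ and $n^{-1}\log\hat B_n$ converge to $D(Q)$ almost surely under $Q$.

Conversely, let $S_n\ge0$ be any statistics of $X_1,\ldots,X_n$ with $\E_FS_n\le1$ for all $F\in H$. Then $\E_Q\log S_n\le nD(Q)$, and $\limsup n^{-1}\log S_n\le D(Q)$ almost surely under $Q$.
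\end{theorem}
\textbf{Proof.} See Appendix B.

\medskip
The converse is standard, and it applies even to a statistic that was designed with knowledge of $Q$. The theorem therefore shows that a single default Bayes factor is nearly the best possible one against all distributions at once. The remainder in \eqref{eq:rate} does not depend on $Q$. In a sequential study with $N_j=j$, it follows that a false hypothesis is rejected at level $\alpha$ after $(1+o(1))\log(1/\alpha)/D(Q)$ observations, almost surely as $\alpha\to0$.

\subsection{Evidence near a true hypothesis}
Theorem~\ref{thm:rate} is not informative when $D(Q)$ is of order $1/n$. To study this case, fix $F$ with $\E_Fk=0$ and define
\[
g(x)=\E_Fk(x,X_1),\qquad \Gamma=\E_F\,g(X_1)g(X_1)',\qquad Z_n=n^{-1/2}\sum_{i=1}^ng(X_i).
\]
The efficient influence function of $\E_Fk$ is $2g$ (van der Vaart, 1998, Chapter 25). Hence the family
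\[
F_\lambda(dx)=(1+\lambda'g(x))F(dx)
\]
is a least favourable parametric submodel. An oracle who knows $F$, and who knows that the data are an independent sample from this submodel, would use the ordinary parametric Bayes factor
\[
B_n^*=\int_\Lambda L_n^*(\lambda)\,\pi(d\lambda),\qquad L_n^*(\lambda)=\prod_{i=1}^n(1+\lambda'g(X_i)).
\]

\begin{theorem}\label{thm:local}
Suppose that $\E_Fk=0$, that $\Gamma$ is nonsingular, and that $n\to\infty$ with $J=o(n)$. Then $B_n/B_n^*\to1$ and $\hat B_n/B_n^*\to1$ in probability under $F$. Each of the three statistics equals
\begin{equation}\label{eq:local}
\frac{1+o_p(1)}{n^{q/2}\operatorname{vol}(\Lambda)}\int_{\cK^\circ}\exp\big(t'Z_n-\tfrac12t'\Gamma t\big)\,dt.
\end{equation}
The same holds under every sequence of alternatives that is contiguous to $F^n$.
\end{theorem}
\textbf{Proof.} See Appendix C.

\medskip
Thus not even a constant factor is lost relative to the oracle. For equality constraints, \eqref{eq:local} is the Savage--Dickey ratio of the prior density to the normal posterior density at $\lambda=0$. With order constraints it is multiplied by a normal posterior probability, as in the factorization of Mulder and Gelissen (2018). In particular $B_n$ is of order $n^{-q/2}$ under $F$, so that evidence in favour of a true equality accumulates at the usual parametric rate.

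\section{Examples (revisited)}
In Example 1 we have $k(s)=-s_1s_2$, $\Lambda=[-1,1]$ and $M=2$. For independent continuous variables, $\Gamma=1/9$. In terms of the sample tau $\hat\tau$, formula \eqref{eq:local} becomes
\[
B_n=(1+o_p(1))\,3\sqrt{\pi/(2n)}\,\exp(9n\hat\tau^2/8).
\]
With one fixed pairing the exponent would be $n\tilde\tau^2/4$, where $\tilde\tau$ is the mean of $s_1s_2$ over the pairs. That method needs $9/2$ times as many observations to collect the same evidence against a small effect. Note that the guarantee of Theorem~\ref{thm:valid} does not require independent or continuous variables.

In Example 2, take $k(s)=(s_3s_1-s_2s_1,\ s_3s_2-s_3s_1)'$. Under $H_1$ the set $\Lambda$ is the triangle with vertices $(\frac12,-\frac12)$, $(\frac12,1)$ and $(-1,-\frac12)$. Under $H_2$ it is the part of this triangle in the nonnegative quadrant. In both cases $M=3$.

For Example 3, compute $B_n$ or $\hat B_n$ for each weak order, with its inequalities read as nonstrict. Say that a weak order is \emph{retained} if this value is below $1/\alpha$.

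\begin{corollary}
Let $P\ge3$ be fixed and let the data have any distribution $Q$. In (ii) and (iii), let $J=o(n/\log^2n)$.
\begin{enumerate}
\item[(i)] With probability at least $1-\alpha$, the true weak order is retained after every stage. On this event, every statement that is shared by all retained weak orders is true.
\item[(ii)] Let $\alpha=\alpha_n\to0$ with $\log\alpha_n=o(n)$. With probability tending to one, the true weak order is the unique retained one with the fewest distinct levels.
\item[(iii)] For a hypothesis consisting of strict order constraints between taus, let $C_n$ be the minimum of the Bayes factors against the separate reversed constraints. If the hypothesis is false, then $C_n$ ever reaches $1/\alpha$ with probability at most $\alpha$. If it is true, then $n^{-1}\log C_n$ converges almost surely to the divergence of $Q$ from its complement, which is the best possible rate.
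\end{enumerate}
\end{corollary}
\textbf{Proof.} Part (i) is Theorem~\ref{thm:valid}(ii) applied to the true weak order. For (ii), the only weak orders whose nonstrict constraints hold at $Q$ are the true one and its refinements, and the refinements have more levels. The finitely many others have $D(Q)>0$, so by Theorem~\ref{thm:rate} they are eventually discarded. For (iii), the complement is the union of the reversed constraints. If $Q$ satisfies one of them, apply Theorem~\ref{thm:valid}(ii) to that constraint. Otherwise apply Theorem~\ref{thm:rate} to each of them and take the minimum. $\square$

\section{Discussion}
Equality and order constraints on rank correlations can be tested with a Bayes factor that makes no assumption about the distribution of the observations. The method has the following properties.
\begin{itemize}
\item Its error guarantee holds at every sample size, for continuous, ordinal and mixed outcomes, and after every stage of a sequential study.
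\item It attains the optimal rate of evidence against every alternative, with a uniform finite-sample bound.
\item Near the null hypothesis it agrees with the oracle Bayes factor.
\item It allows all weak orders to be explored without a correction for their number.
\end{itemize}

The proofs of Theorems~\ref{thm:valid} and~\ref{thm:local} use only that $k$ is a bounded symmetric kernel, and that $\Lambda$ is a compact set on which $a_\lambda\ge0$ and which contains all points of $\cK^\circ$ near the origin. These two theorems therefore also cover a specified value of Goodman and Kruskal's gamma, concordance within strata of a covariate, and comparisons between independent groups of equal size, where one member of each group is joined into a single observation.

There are several limitations. For ordinal outcomes the hypotheses concern the observed $\tau_a$ and not the polychoric correlation. The optimality in Theorem~\ref{thm:rate} is relative to all distributions on $\R^P$, so a method that exploits a known finite set of categories may have a higher rate at distant alternatives. The remainder in \eqref{eq:rate} is not claimed to be sharp. Each hypothesis is compared with its own alternative, so the ratio of the statistics for two hypotheses is not itself a Bayes factor. Finally, Spearman's rho has a kernel of degree three and is not covered.

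\appendix
\section{Proof of Lemma 1}
(i) We use two published results. First, every positive matrix can be scaled by positive diagonal matrices to a doubly stochastic one (Sinkhorn, 1964). Second, every doubly stochastic $N\times N$ matrix has permanent at least $N!/N^N$. This is the van der Waerden inequality, proved by Egorychev (1981) and Falikman (1981).

Let $A$ be positive. Choose $u$ and $v$ such that the matrix $(A_{ij}e^{u_i+v_j})$ has all row and column sums equal to $N$. This is a stationary point of the convex function in \eqref{eq:cap}, so $\capa(A)=\exp(-\sum u_i-\sum v_j)$. The scaled matrix has permanent at least $N!$, and this permanent equals $\per(A)/\capa(A)$. Hence
\[
\capa(A)\le\per(A)/N!.
\]
The inequality extends to nonnegative $A$, because $\capa$ is nondecreasing in the entries and $\per$ is continuous.

The right side is the average of $\prod a_\lambda$ over all pairings of the first half of the stage with the second half. After a uniformly random permutation of the stage, such a pairing is uniform among all pairings of the stage. This proves the first claim. It also shows that each factor of $\hat L_n(\lambda)$ has expectation at most one under $H$, so that the proof of Theorem~\ref{thm:valid}(ii) applies.

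(ii) From $e^z\ge1+z$ we obtain
\[
A_{ij}e^{u_i+v_j}\ge W_{ij}\{1+u_i+v_j+\log(A_{ij}/W_{ij})\}.
\]
Sum over $i$ and $j$ and substitute in \eqref{eq:cap}.

(iii) We use the argument of Blum and Kalai (1999) for universal portfolios. The capacity is nondecreasing in the entries and homogeneous of degree one in each row and in each column. Thus both $L_n$ and $\hat L_n$ are nondecreasing and homogeneous of degree $n/2$ in the kernel $a_\lambda$. The set $(1-1/n)\lambda+\Lambda/n$ lies in $\Lambda$ and has prior probability $n^{-q}$. Every $\mu$ in this set satisfies $a_\mu\ge(1-1/n)a_\lambda$. The claim follows because $(1-1/n)^{n/2}\ge\frac12$ for $n\ge2$. $\square$

\section{Proof of Theorem 2}
Unless indicated otherwise, integrals in this appendix are taken with respect to $Q$ in each variable. The first lemma is the duality result. The problem is not convex in the density $f$ of a null distribution with respect to $Q$, but it becomes convex in $\log f$ once $f$ is allowed to have total mass below one. The missing mass can then be placed far from the data, where it produces any desired pattern of signs.

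\begin{lemma}\label{lem:dual}
Let $0<\varepsilon<1$ and $b=M/\varepsilon$. There are $\lambda\in(1-\varepsilon)\Lambda$ and a measurable function $f:\R^P\to[1/b,b]$ such that
\begin{equation}\label{eq:schr}
f(x)\int a_\lambda(x,y)f(y)\,Q(dy)=1\quad\text{for all }x,\qquad\int f\le1,
\end{equation}
and
\begin{equation}\label{eq:dual}
D(Q)\le-\int\log f-\tfrac12\log(1-\varepsilon).
\end{equation}
\end{lemma}
\textbf{Proof.} \emph{Step 1: A saddle point.} For $\lambda\in(1-\varepsilon)\Lambda$ we have $\varepsilon\le a_\lambda\le M$. Let $\mathcal U=\{u\in L^2(Q):|u|\le\log b\}$, which is convex and weakly compact, and put
\[
\Psi(\lambda,u)=\tfrac12\iint a_\lambda(x,y)e^{u(x)+u(y)}-\int u.
\]
This function is affine in $\lambda$. It is convex and norm continuous in $u\in\mathcal U$, and hence weakly lower semicontinuous. By the minimax theorem for convex--concave semicontinuous functions on compact convex sets (Sion, 1958), there is a saddle point $(\lambda,u)$, at which $\lambda$ maximizes over $(1-\varepsilon)\Lambda$ and $u$ minimizes over $\mathcal U$. Write
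\[
f=e^u,\qquad w=\int f,\qquad\phi(x)=\int a_\lambda(x,y)f(y)\,Q(dy).
\]

The derivative of $\Psi$ with respect to $u$ in a direction $\delta$ is $\int\delta\,(f\phi-1)$. Therefore, for almost every $x$, $f(x)$ is the point of $[1/b,b]$ nearest to $1/\phi(x)$. Since $\varepsilon w\le\phi\le Mw$, integration gives
\[
\min\{b,1/(Mw)\}\le w\le\max\{1/b,1/(\varepsilon w)\}.
\]
It follows that $M^{-1/2}\le w\le\varepsilon^{-1/2}$, so that $1/\phi$ takes values in $[\sqrt\varepsilon/M,\sqrt M/\varepsilon]\subset[1/b,b]$. Hence $f=1/\phi$ almost everywhere, and we choose the version of $f$ for which this holds everywhere.

In particular $\iint a_\lambda(x,y)f(x)f(y)=1$. Put $\nu=\iint k(x,y)f(x)f(y)$. Because $\lambda$ is a maximizer,
\begin{equation}\label{eq:saddle}
w^2+(1-\varepsilon)\mu'\nu\le1\qquad\text{for all }\mu\in\Lambda.
\end{equation}
Taking $\mu=0$ gives $w\le1$, which completes the proof of \eqref{eq:schr}.

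\emph{Step 2: Completion to a distribution in $H$.} Let $F_0(dx)=\sqrt{1-\varepsilon}\,f(x)Q(dx)$. This measure has mass $w_0=\sqrt{1-\varepsilon}\,w<1$, and $\nu_0=\iint k\,dF_0\,dF_0$ equals $(1-\varepsilon)\nu$. By \eqref{eq:saddle},
\begin{equation}\label{eq:strict}
\mu'\nu_0\le1-w^2<1-w_0^2\qquad\text{for all }\mu\in\Lambda.
\end{equation}

Let $T>0$ and let $p$ be a probability vector on $\{-1,1\}^P$. Let $G$ be the distribution of $US$, where $U$ is uniform on $(T,T+1)$ and $S$ is independent of $U$ with distribution $p$. Set
\[
F=F_0+(1-w_0)G.
\]
For two independent draws from $G$, the sign vector of their difference is $\pm S$, where $S$ belongs to the draw with the larger $U$. Since $k(-s)=k(s)$, this gives $\iint k\,dG\,dG=\sum_sp_sk(s)$. Consequently $\E_Fk=\sum_sp_s\xi_s(T)$, where
\[
\xi_s(T)=\nu_0+2(1-w_0)\int\E\,k(Us,x)\,F_0(dx)+(1-w_0)^2k(s).
\]
If $\max_i|x_i|<T$, then $k(Us,x)=k(s)$. By dominated convergence,
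\[
\xi_s(T)\to\nu_0+(1-w_0^2)k(s)\qquad\text{as }T\to\infty.
\]

We claim that $F\in H$ for some $T$ and $p$. Suppose not. Then for every $T$ the convex hull of the $\xi_s(T)$ is disjoint from the closed convex cone $\cK$. By separation there is a unit vector $\mu_T\in\cK^\circ$ with $\mu_T'\xi_s(T)>0$ for all $s$. A subsequential limit as $T\to\infty$ is a nonzero $\mu\in\cK^\circ$ with
\[
\mu'\nu_0+(1-w_0^2)\mu'k(s)\ge0\qquad\text{for all }s\in\{-1,1\}^P.
\]
By \eqref{eq:slater} we may rescale $\mu$ so that $\min_s\mu'k(s)=-1$. Then $\mu\in\Lambda$ and $\mu'\nu_0\ge1-w_0^2$, which contradicts \eqref{eq:strict}.

So there is an $F\in H$ with $F\ge F_0$. For this $F$ we have $dQ/dF\le1/(\sqrt{1-\varepsilon}\,f)$ almost surely under $Q$, and \eqref{eq:dual} follows. $\square$

\begin{lemma}\label{lem:sample}
Let $\lambda$, $f$ and $b$ be as in Lemma~\ref{lem:dual}. For a stage of size $2N$ with matrix $A$,
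\[
\E_Q\log\capa(A)\ge-2N\int\log f-4\sqrt{MN}\,\log b.
\]
\end{lemma}
\textbf{Proof.} The entries of $A$ lie in $[\varepsilon,M]$. Let $(u,v)$ attain the infimum in \eqref{eq:cap}. Replacing it by $(u+c,v-c)$ for a constant $c$, we may assume that $N^{-1}\sum_je^{v_j}=1$. The stationarity equations are
\[
e^{-u_i}=\frac1N\sum_jA_{ij}e^{v_j},\qquad e^{-v_j}=\frac1N\sum_iA_{ij}e^{u_i}.
\]
The first gives $e^{u_i}\in[1/M,1/\varepsilon]$, and the second then gives $e^{v_j}\in[1/b,b]$. Hence
\[
\beta_i=u_i-\log f(Y_i)\qquad\text{and}\qquad\gamma_j=v_j-\log f(Y_j^*)
\]
are bounded in absolute value by $2\log b$.

Let $K(x,y)=f(x)a_\lambda(x,y)f(y)$, and let $r_i$ and $c_j$ be the row and column averages of the matrix $(K(Y_i,Y_j^*))$. Using $e^{\beta_i+\gamma_j}\ge1+\beta_i+\gamma_j$ in \eqref{eq:cap}, we obtain
\begin{align*}
\log\capa(A)\ge{}&-\sum_i\log f(Y_i)-\sum_j\log f(Y_j^*)+\sum_i(r_i-1)\\
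&-2\log b\,\Big(\sum_i|r_i-1|+\sum_j|c_j-1|\Big).
\end{align*}
By \eqref{eq:schr}, given $Y_i$ the variable $r_i$ is an average of $N$ independent variables with mean one. Moreover $K(x,y)^2\le Mf(x)f(y)K(x,y)$. The Cauchy--Schwarz inequality therefore gives
\begin{align*}
\E_Q|r_i-1|&\le\sqrt{\frac MN}\int f(x)^{1/2}\Big(\int K(x,y)f(y)\,Q(dy)\Big)^{1/2}Q(dx)\\
&\le\sqrt{\frac MN}\,\Big(\int f\Big)^{1/2}\Big(\iint K(x,y)f(y)\Big)^{1/2}
=\sqrt{\frac MN}\int f\ \le\ \sqrt{\frac MN}.
\end{align*}
The same bound holds for $c_j$. Taking expectations proves the lemma. $\square$

\medskip\noindent
\textbf{Proof of the theorem.} Let $\lambda_n$ be given by Lemma~\ref{lem:dual} with $\varepsilon=1/n$. Sum the bound of Lemma~\ref{lem:sample} over the stages. Using \eqref{eq:dual}, the inequality $\sum_j\sqrt{N_j}\le\sqrt{Jn/2}$, and $(1-1/n)^{n/2}\ge\frac12$, we find
\begin{equation}\label{eq:mean}
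\E_Q\log\hat L_n(\lambda_n)\ge nD(Q)-3\sqrt{MJn}\,\log(Mn)-\log2.
\end{equation}
Together with Lemma~\ref{lem:cap}(iii), this proves the second inequality in \eqref{eq:rate}. The first follows from Lemma~\ref{lem:cap}(i) and Jensen's inequality. In the same way, \eqref{eq:mean} also holds for $L_n(\lambda_n)$.

Because $1/n\le a_{\lambda_n}\le M$, changing one observation changes $\log L_n(\lambda_n)$ and $\log\hat L_n(\lambda_n)$ by at most $\log(Mn)$. By the bounded differences inequality (McDiarmid, 1989), each of them falls more than $\delta n$ below its expectation with probability at most $\exp\{-2\delta^2n/\log^2(Mn)\}$. These probabilities are summable for every $\delta>0$. If $J=o(n/\log^2n)$, the Borel--Cantelli lemma and Lemma~\ref{lem:cap}(iii) show that the lower limits of $n^{-1}\log B_n$ and $n^{-1}\log\hat B_n$ are at least $D(Q)$ almost surely.

For the converse, take $F\in H$ with $\KL(Q\,\|\,F)<\infty$ and let $\ell=dQ/dF$. Then
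\[
\E_Q\Big[S_n\Big/\prod_{i=1}^n\ell(X_i)\Big]\le\E_FS_n\le1.
\]
Jensen's inequality gives $\E_Q\log S_n\le n\KL(Q\,\|\,F)$. By Markov's inequality and the Borel--Cantelli lemma, $S_n\le n^2\prod_i\ell(X_i)$ eventually. The strong law then gives $\limsup n^{-1}\log S_n\le\KL(Q\,\|\,F)$ almost surely. Now let $F$ run through a sequence along which the divergence tends to $D(Q)$. Since the converse applies to $B_n$ and $\hat B_n$, their almost sure convergence follows as well. $\square$

\section{Proof of Theorem 3}
All expectations are under $F$. Write $G_n(t)=\exp(t'Z_n-\frac12t'\Gamma t)$.

\emph{Step 1: A lower bound at a fixed point.} Fix $t\in\cK^\circ$ and let $\lambda=t/\sqrt n$, which lies in $\Lambda$ for large $n$. Consider a stage of size $2N$. Let $r_i$, $c_j$ and $m$ be the row averages, the column averages and the overall average of the matrix $(\lambda'k(Y_i,Y_j^*))$. Put
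\[
\delta_{ij}=r_i+c_j-m,\qquad W_{ij}=A_{ij}-\delta_{ij}.
\]
Every row and column of $W$ has average one. The entries of $A$ and $W$ are $1+O(|\lambda|)$, uniformly over the data and the stages. Hence they are positive for large $n$, and
\[
W_{ij}\log(A_{ij}/W_{ij})=\delta_{ij}-\tfrac12\delta_{ij}^2+O(|\lambda|^3).
\]
We have $N^{-1}\sum\delta_{ij}=Nm$ and $N^{-1}\sum\delta_{ij}^2=\sum r_i^2+\sum c_j^2-Nm^2$. Lemma~\ref{lem:cap}(ii) therefore gives
\begin{equation}\label{eq:stage}
\log\capa(A)\ge Nm-\tfrac12\sum_ir_i^2-\tfrac12\sum_jc_j^2-O(N|\lambda|^3).
\end{equation}

Use the decomposition $k(x,y)=g(x)+g(y)+\tilde k(x,y)$ of Hoeffding (1948), in which $\tilde k$ has conditional mean zero given either argument. Then
\[
Nm=\sum_i\lambda'g(Y_i)+\sum_j\lambda'g(Y_j^*)+\frac1N\sum_{i,j}\lambda'\tilde k(Y_i,Y_j^*).
\]
The summands of the last term are centred and uncorrelated, so that term has variance $O(|\lambda|^2)$. Its sum over the independent stages has variance $O(J/n)$, which tends to zero.

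Next, $\E\{r_i-\lambda'g(Y_i)\}^2=O(|\lambda|^2/N)$, and likewise for $c_j$. The sum of these squared errors over all observations has expectation $O(J/n)$. Since $\sum_{i\le n}\{\lambda'g(X_i)\}^2\to t'\Gamma t$ in probability, the sum of all $r_i^2$ and $c_j^2$ over the stages has the same limit. Summing \eqref{eq:stage} over the stages gives
\begin{equation}\label{eq:lower}
\log\hat L_n(t/\sqrt n)\ge\log G_n(t)-o_p(1).
\end{equation}

\emph{Step 2: Convergence in mean.} We omit the arguments $t$ and $t/\sqrt n$. Because $g$ is bounded and centred, $G_n$ is bounded in $L^2$ and $\E G_n\to1$. Thus \eqref{eq:lower} implies $\E(G_n-\hat L_n)_+\to0$. Since $\E\hat L_n\le1$,
\[
\E|G_n-\hat L_n|=2\E(G_n-\hat L_n)_++\E\hat L_n-\E G_n\to0.
\]
The statistic $G_n$ is invariant under permutations of the observations. By Lemma~\ref{lem:cap}(i) and convexity, $\E(G_n-L_n)_+\le\E(G_n-\hat L_n)_+$. Hence $\E|G_n-L_n|\to0$ as well. Finally, a Taylor expansion gives $\log L_n^*=\log G_n+o_p(1)$. Since $\E L_n^*=1$, the same argument shows that $\E|G_n-L_n^*|\to0$.

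\emph{Step 3: An integrable bound.} We have $\E[a_\lambda(X_1,X_2)\mid X_1]=1+\lambda'g(X_1)$. Therefore, uniformly in $\lambda\in\Lambda$ and $0<\eta\le1$,
\[
\E\big[a_\lambda(X_1,X_2)\,e^{-\eta\lambda'\{g(X_1)+g(X_2)\}}\big]=1-2\eta\lambda'\Gamma\lambda+O(\eta^2|\lambda|^2).
\]
Since $\Gamma$ is nonsingular, we can fix $\eta>0$ so small that this is at most $\exp(-\eta\lambda'\Gamma\lambda)$ on $\Lambda$. For each pairing, multiply over its $n/2$ independent pairs. This gives
\[
\E\big[L_n(t/\sqrt n)\,e^{-\eta t'Z_n}\big]\le\exp(-\tfrac12\eta\,t'\Gamma t)\qquad\text{for }t\in\sqrt n\,\Lambda.
\]
By Lemma~\ref{lem:cap}(i), the same bound holds for $\hat L_n$. After decreasing $\eta$ if necessary, it also holds for $L_n^*$, by the same calculation with the kernel $(1+\lambda'g(x))(1+\lambda'g(y))$ in place of $a_\lambda$.

Let $\tilde L_n$ denote any of $L_n$, $\hat L_n$ and $L_n^*$, extended by zero outside $\Lambda$. For every $z>0$,
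\[
\E\big[\tilde L_n(t/\sqrt n);\,|Z_n|\le z\big]\le\exp(\eta z|t|-\tfrac12\eta\,t'\Gamma t).
\]
On the event $|Z_n|\le z$ we also have $G_n(t)\le\exp(z|t|-\frac12t'\Gamma t)$. Both bounds are integrable in $t$. Step 2 and dominated convergence now give
\[
\E\Big[\int_{\cK^\circ}\big|\tilde L_n(t/\sqrt n)-G_n(t)\big|\,dt;\ |Z_n|\le z\Big]\to0.
\]
The sequence $Z_n$ is tight, and $\int_{\cK^\circ}G_n(t)\,dt$ is a positive continuous function of $Z_n$. Hence
\[
\int_{\cK^\circ}\tilde L_n(t/\sqrt n)\,dt=(1+o_p(1))\int_{\cK^\circ}G_n(t)\,dt.
\]
The substitution $\lambda=t/\sqrt n$ gives \eqref{eq:local} for all three statistics. Convergence in probability is preserved under contiguous sequences, which completes the proof. $\square$

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Blum, A., \& Kalai, A. (1999). Universal portfolios with and without transaction costs. \emph{Machine Learning}, 35, 193--205.
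\item Cai, L., Hu, Q., \& Li, W. (2026). Asymptotic anytime-valid inference for U-statistics. arXiv:2605.14692.
\item Degenne, R., \& Serr\'e, G. (2026). The optimal rates of sequential testing and bandit identification. arXiv:2612.05673.
\item Egorychev, G. P. (1981). The solution of van der Waerden's problem for permanents. \emph{Advances in Mathematics}, 42, 299--305.
\item Falikman, D. I. (1981). Proof of the van der Waerden conjecture regarding the permanent of a doubly stochastic matrix. \emph{Mathematical Notes}, 29, 475--479.
\item Gr\"unwald, P., de Heide, R., \& Koolen, W. M. (2024). Safe testing. \emph{Journal of the Royal Statistical Society B}, 86, 1091--1128.
\item Han, Y., \& Niles-Weed, J. (2024). Approximate independence of permutation mixtures. arXiv:2408.09341.
\item Harchaoui, Z., Liu, L., \& Pal, S. (2020). Asymptotics of discrete Schr\"odinger bridges via chaos decomposition. arXiv:2011.08963.
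\item Hoeffding, W. (1948). A class of statistics with asymptotically normal distribution. \emph{Annals of Mathematical Statistics}, 19, 293--325.
\item Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58, 13--30.
\item Hoff, P. D. (2007). Extending the rank likelihood for semiparametric copula estimation. \emph{Annals of Applied Statistics}, 1, 265--283.
\item Honda, J., \& Takemura, A. (2010). An asymptotically optimal bandit algorithm for bounded support models. \emph{Conference on Learning Theory}, 67--79.
\item Linial, N., Samorodnitsky, A., \& Wigderson, A. (2000). A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents. \emph{Combinatorica}, 20, 545--568.
\item McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics} (pp.\ 148--188). Cambridge University Press.
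\item McNeil, A. J., Ne\v{s}lehov\'a, J. G., \& Smith, A. D. (2022). On attainability of Kendall's tau matrices and concordance signatures. \emph{Journal of Multivariate Analysis}, 191, 105033.
\item Mulder, J. (2026). Prior probabilities for constrained hypotheses: Invariance, neutrality, and model search. arXiv:2611.13781.
\item Mulder, J., \& Gelissen, J. P. T. M. (2018). Bayes factor testing of equality and order constraints on measures of association in social research. arXiv:1807.05819.
\item Ram, A., \& Ramdas, A. (2026a). Power one sequential tests exist for weakly compact $\mathcal P$ against $\mathcal P^c$. arXiv:2604.03218.
\item Ram, A., \& Ramdas, A. (2026b). The optimal betting wealth growth rate. arXiv:2604.25280.
\item Ramdas, A. (2026). A complete characterization of sequential testability and change detectability in i.i.d.\ models. arXiv:2609.05752.
\item Saha, A., \& Ramdas, A. (2023). Testing exchangeability by pairwise betting. arXiv:2310.14293.
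\item Sinkhorn, R. (1964). A relationship between arbitrary positive matrices and doubly stochastic matrices. \emph{Annals of Mathematical Statistics}, 35, 876--879.
\item Sion, M. (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics}, 8, 171--176.
\item van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\item van Doorn, J., Ly, A., Marsman, M., \& Wagenmakers, E.-J. (2018). Bayesian inference for Kendall's rank correlation coefficient. \emph{The American Statistician}, 72, 303--308.
\item van Doorn, J., Ly, A., Marsman, M., \& Wagenmakers, E.-J. (2019). Bayesian estimation of Kendall's $\tau$ using a latent normal approach. \emph{Statistics \& Probability Letters}, 145, 268--272.
\item Wasserman, L., Ramdas, A., \& Balakrishnan, S. (2020). Universal inference. \emph{Proceedings of the National Academy of Sciences}, 117, 16880--16890.
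\item Waudby-Smith, I., \& Ramdas, A. (2024). Estimating means of bounded random variables by betting. \emph{Journal of the Royal Statistical Society B}, 86, 1--27.
\item Zhang, S., Ye, K., \& Wang, M. (2022). A simple consistent Bayes factor for testing the Kendall rank correlation coefficient. arXiv:2105.00364.
\end{list}
\end{document}
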